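# Division gradings by arbitrary groups on simple real algebras: classification and enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigo-Escudero classified the division gradings by abelian groups on finite-dimensional simple real algebras. We remove the hypothesis that the group is abelian. We determine which cohomological data give each simple algebra and which kinds of grading each algebra admits, and we list the equivalence classes for the central simple algebras of squarefree degree greater than 2. Our main result determines the size of the classification. For example, $M_{2^m}(\mathbb R)$ has $2^{m^3/3+O(m^{5/2})}$ division gradings up to equivalence, at most three of which have abelian support. We also show that there are $p^{m^3/3+O(m^{5/2})}$ groups of central type of order $p^{2m}$.

## 1. Introduction

All algebras are associative and finite-dimensional over $\mathbb R$. A simple algebra of *degree* $d$ is one of $M_d(\mathbb R)$, $M_{d/2}(\mathbb H)$, $M_d(\mathbb C)$.

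A group grading $D=\bigoplus_{g\in G}D_g$ is a *division grading* if every nonzero homogeneous element is invertible. Its support $T$ is then a finite subgroup of $G$. Two gradings are *isomorphic* if some algebra isomorphism preserves degrees, and *equivalent* if some algebra isomorphism maps components onto components. There are four *kinds* of division grading:

- *real*: $D_e\cong\mathbb R$;
- *quaternionic*: $D_e\cong\mathbb H$;
- *complex*: $D_e\cong\mathbb C$ and $D_e$ is central;
- *semilinear*: $D_e\cong\mathbb C$ and $D_e$ is not central.

### Previous results

For abelian $T$, Rodrigo-Escudero [R] classified the division gradings on simple algebras up to isomorphism and equivalence. Bahturin and Zaicev [BZ1] obtained the equivalence classes independently. Apart from the complex ones, these gradings exist only when $d$ is a power of 2. They form at most three equivalence classes on $M_n(\mathbb R)$ or $M_n(\mathbb H)$, and at most seven on $M_n(\mathbb C)$. Later explicit classifications allow non-simple algebras or other fields [BZ2, BEK, EK], but keep $T$ abelian.

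For arbitrary $T$ there is a cohomological parametrization of all graded-division algebras, simple or not. Let $L\in\{\mathbb R,\mathbb C\}$ and $L_1=\{z\in L:|z|=1\}$. Let $\varepsilon:T\to\operatorname{Aut}_{\mathbb R}L$ be a homomorphism with kernel $K$, and let $\sigma\in Z^2(T,L_1)$ be a normalized cocycle for this action. Put
$$D(T,L,\varepsilon,\sigma)=\bigoplus_{t\in T}Lu_t,\qquad u_tz=\varepsilon_t(z)u_t,\qquad u_su_t=\sigma(s,t)u_{st}.$$

**(P)** (Karrer [K]; Schnabel [Sc, Theorem A and Corollary B].) *The graded-division algebras with support $T$ are the algebras $D(T,L,\varepsilon,\sigma)$ and $\mathbb H\otimes D(T,\mathbb R,1,\sigma)$, with $\mathbb H$ trivially graded. Two of the same kind are isomorphic exactly when they have the same $\varepsilon$ and the same set $\{[\sigma],[\bar\sigma]\}$. They are equivalent exactly when this holds after an isomorphism of supports.*

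We have replaced $L^\times$ by $L_1$, which is harmless because $\mathbb R_{>0}$ is uniquely divisible. As noted in [BEK, §1], this description does not readily tell us which of the algebras are simple.

A class $\alpha\in H^2(K,\mathbb C^\times)$ is *nondegenerate* if the twisted group algebra $\mathbb C^\alpha K$ is simple. In that case $K$ is *of central type*. The supports of the complex division gradings on $M_d(\mathbb C)$ are exactly the groups of central type of order $d^2$.

Ginosar and Schnabel [GS] pose the problem of classifying these groups and solve it for squarefree $d$. For $d=p^m$, the best earlier upper bound I know is the number of all groups of order $p^{2m}$. That number is $p^{\frac{16}{27}m^3+O(m^2)}$ by Higman [H], Sims [Si] and Li–Qiao [LQ].

### Results

In $D=D(T,L,\varepsilon,\sigma)$, let $E$ be the compact group $\{zu_t:z\in L_1,\ t\in T\}$. Call $v\in E$ *regular* if it commutes with every $w\in E$ whose degree commutes with $\deg v$. Let $\mathcal R$ be the set of regular elements of degree different from $e$.

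**Theorem A.** *Let $T$ be any finite group and $D=D(T,L,\varepsilon,\sigma)$.*

*(a) $D$ is simple if and only if either $\mathcal R=\emptyset$, or $\mathcal R=\mathcal C\cup\mathcal C^{-1}$ for a conjugacy class $\mathcal C\ne\mathcal C^{-1}$ of $E$. A simple $D$ has centre $\mathbb C$ exactly when the second alternative holds or the grading is complex.*

*(b) Suppose $D$ is simple of degree $d$ with centre $\mathbb R$. Let $I=\{t\in T:t^2=e\}$ if $L=\mathbb R$, and $I=\{t\in T\setminus K:t^2=e\}$ if $L=\mathbb C$. Then*
$$[L:\mathbb R]\sum_{t\in I}\sigma(t,t)=\begin{cases}d&\text{if }D\cong M_d(\mathbb R),\\-d&\text{if }D\cong M_{d/2}(\mathbb H).\end{cases}$$

*(c) A simple algebra $A$ of degree $d$ has a division grading that is*

- *real if and only if $d$ is a power of 2;*
- *quaternionic if and only if $d$ is a power of 2 and $A\not\cong\mathbb R,\mathbb C,M_2(\mathbb R)$;*
- *complex if and only if $A\cong M_d(\mathbb C)$;*
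- *semilinear if and only if $d$ is even.*

The algebra $\mathbb H\otimes D$ is simple exactly when $D$ is. So (P) and Theorem A parametrize the division gradings on each simple algebra, up to isomorphism and up to equivalence. For abelian $T$, the sign in (b) is the Arf invariant, or the sign of the "nice map", of [R]. Parts (a) and (b) adapt classical arguments of Schur and Frobenius–Schur; see [RT] for related antilinear results.

Part (c) shows that many algebras with no abelian division grading have non-abelian ones. In squarefree degree we can list them all.

For an odd prime $p$, let $V_p=\mathbb F_p^2$, let $\tau_p=\operatorname{diag}(1,-1)$, and let $S_p$ be the diagonal subgroup of $SL_2(\mathbb F_p)$. For odd squarefree $k$, put $V_k=\prod_{p\mid k}V_p$, and let $\tau=(\tau_p)$ act on it. A *$k$-datum* is a factorization $k=k_1k_2$ together with nontrivial homomorphisms
$$\varphi_p:V_{k_2}\to SL_2(\mathbb F_p)\quad(p\mid k_1),\qquad \varphi_p(\tau v)=\tau_p\varphi_p(v)\tau_p .$$
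The group $\prod_{p\mid k}S_p$ acts on $k$-data by $(s\varphi)_p(v)=s_p\varphi_p(s^{-1}v)s_p^{-1}$.

**Theorem B.** *Let $k>1$ be odd and squarefree, and let $A=M_{2k}(\mathbb R)$ or $M_k(\mathbb H)$. The equivalence classes of division gradings on $A$ correspond bijectively to the orbits of $k$-data. The support attached to a datum is $(V_{k_1}\rtimes_\varphi V_{k_2})\rtimes\langle\tau\rangle$.*

*For $k$ prime there is one class. For $k=pq$ with primes $q<p$, put $\delta=\gcd(4,p-1)/2$. There are $2+\delta$ classes if $q\mid p-1$, there are $1+\delta$ if $q\mid p+1$, and there is one otherwise.*

The main result covers all degrees.

**Theorem C.** *Let $A$ be simple of degree $d=\prod p^{m_p}>1$, and let $\mu=\max m_p$. Fix a kind of division grading that $A$ admits. Let $N(A)$ be the number of equivalence classes of division gradings of this kind on $A$. Then, for an absolute constant $c$,*
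$$-c\,\mu\log d\ \le\ \log N(A)-\frac13\sum_p m_p^3\log p\ \le\ c\,\mu^{3/2}\log d .$$
*The same bounds hold for the number of isomorphism types of their supports.*

**Corollary.** *Each of $M_{2^m}(\mathbb R)$, $M_{2^m}(\mathbb C)$ and $M_{2^m}(\mathbb H)$ has $2^{m^3/3+O(m^{5/2})}$ division gradings up to equivalence. There are $p^{m^3/3+O(m^{5/2})}$ groups of central type of order $p^{2m}$.*

Thus the constant $16/27$ is replaced by $1/3$, which is best possible. We do not claim that the error term is optimal. All implied constants in this paper are absolute. The classification of finite simple groups enters only through a theorem of Pyber in Section 6, which is not needed when $d$ is a prime power.

## 2. Simplicity

Let $D=D(T,L,\varepsilon,\sigma)$. Define an $\mathbb R$-linear map by $(zu_t)^*=u_t^{-1}\bar z$. It is inversion on $E$, and $E$ spans $D$, so it is an involution of the algebra.

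For $x=\sum z_tu_t$, the identity component of $x^*x$ is $\sum|z_t|^2$. Hence $x^*x\neq0$ for $x\ne0$, and no nonzero self-adjoint element is nilpotent. It follows that $D$ is semisimple. So $D$ is simple exactly when $Z(D)$ is a field.

**Proof of Theorem A(a).** An element is central exactly when it is fixed under conjugation by $E$. Each nonzero component of a central element is therefore a positive multiple of a regular element.

Conversely, the conjugacy class $\mathcal C$ of a regular element of degree $t$ contains exactly one element of each degree conjugate to $t$. So $\mathcal C$ is finite, its sum is nonzero and central, and $-\mathcal C\ne\mathcal C$.

Thus $Z(D)$ is spanned over $\mathbb R$ by $Z(D)\cap D_e$ and the sums of the classes in $\mathcal R$. The field $Z(D)\cap D_e$ is $\mathbb C$ for complex gradings and $\mathbb R$ otherwise. This settles the case $\mathcal R=\emptyset$.

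Suppose that $D$ is simple and that $\mathcal C\subseteq\mathcal R$ is a class, with sum $z$. Then $Z(D)=\mathbb R\oplus\mathbb Rz\cong\mathbb C$. Every class sum from $\mathcal R$ is a real multiple of $z$, so $\mathcal R=\mathcal C\cup-\mathcal C$. If $\mathcal C^{-1}=\mathcal C$, then $*$ fixes $Z(D)$. This gives $i^*i=-1$, which is impossible. Hence $\mathcal C^{-1}=-\mathcal C$.

Conversely, suppose $\mathcal R=\mathcal C\cup\mathcal C^{-1}$ with $\mathcal C^{-1}\neq\mathcal C$. Then $\mathcal C^{-1}=-\mathcal C$. The grading is not complex, since otherwise $\mathcal R$ would be stable under the unit circle. So $Z(D)=\mathbb R\oplus\mathbb Rz$ with $z^*=-z$. The central element $z^2=-z^*z$ is self-adjoint, hence real, and it is negative. Therefore $Z(D)\cong\mathbb C$. ∎

**Proof of Theorem A(b).** We compute the trace of the real-linear map $*$ in two ways.

Write $D\cong M_n(\Delta)$ with $\Delta=\mathbb R$ or $\mathbb H$, and average a positive definite hermitian form on $\Delta^n$ over $E$. In an orthonormal basis, $*$ is conjugate transposition. Its trace is $n=d$ for $\Delta=\mathbb R$, and $-2n=-d$ for $\Delta=\mathbb H$.

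On the other hand $D_t^*=D_{t^{-1}}$, so only the $t$ with $t^2=e$ contribute to the trace. If $L=\mathbb C$ and $t\in K$, then $*$ is conjugate-linear on $D_t$ and has trace 0. If $t\in I$, then $\sigma(t,t)=u_t^2$ commutes with $u_t$ and so equals $\pm1$. In that case $*$ acts on $D_t$ as this scalar. ∎

**Lemma 1.** *For semilinear gradings, $Z(\mathbb C^\sigma K)\cong Z(D)\otimes\mathbb C$. Whenever $D=D(T,L,\varepsilon,\sigma)$ is simple, $\mathbb C^\sigma K$ is $M_a(\mathbb C)$ or $M_a(\mathbb C)\times M_a(\mathbb C)$ for some $a$. Then $|K|\in\{a^2,2a^2\}$, and*
$$a\ \text{ divides }\ |K:Q|\dim M\tag{1}$$
*for every $Q\le K$ and every finite-dimensional $\mathbb C^\sigma Q$-module $M$.*

*Proof.* We have $\mathbb C^\sigma K=D\otimes\mathbb C$ for real gradings, and $\mathbb C^\sigma K=D$ for complex ones.

For semilinear gradings, $\mathbb C^\sigma K$ is the centralizer of $D_e$. Conjugation by $u_g$, with $g\notin K$, induces a conjugate-linear involution of its centre, with fixed algebra $Z(D)$. This proves the first assertion. If $Z(D)\cong\mathbb C$, this involution swaps the two primitive central idempotents, so the two simple factors have the same size.

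Finally, (1) follows by inducing $M$ to $K$. ∎

**Proof of necessity in Theorem A(c).** For a real grading, $\sigma$ has values $\pm1$, so its class is trivial on a Sylow $p$-subgroup for odd $p$. Applying (1) to a one-dimensional module gives $p\nmid a$. So $|T|=\dim A$ is a power of 2.

In the quaternionic case, $A=\mathbb H\otimes D$ where $D$ is simple and has a real grading. In the semilinear case, $\dim A=4|K|$ equals $d^2$ or $2d^2$, so $d$ is even. The complex case is clear. ∎

## 3. Existence and the lower bound

The groups below belong to the general family of groups of central type studied in [BG]. We count them by their commutator maps, following Higman [H].

**Lemma 2.** *For each prime $p$ and each $m\ge1$, there are at least $p^{m^3/3-6m^2}$ non-isomorphic groups $P$ of order $p^{2m}$ with the following property. The algebra $M_{p^m}(\mathbb C)$ has a complex division grading with support $P$ whose components are permuted by entrywise conjugation. For $p=2$, each of these groups also supports a real division grading on $M_{2^m}(\mathbb R)$.*

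*Proof.* Let $V=\mathbb F_p^m$ and $\zeta=e^{2\pi i/p}$. Let $\mathcal Q$ and $\mathcal L$ be the spaces of polynomial functions $V\to\mathbb F_p$ of degree at most 2 and at most 1, respectively. For $v\in V$ and $f\in\mathcal Q$, define an operator on $\mathbb C^V$ by
$$(Y_{v,f}\psi)(x)=\zeta^{f(x)}\psi(x+v).$$
Then $Y_{v,f}Y_{w,g}=Y_{v+w,\,f+g(\cdot+v)}$, and $g(\cdot+v)-g\in\mathcal L$. So every linear map $F:V\to\mathcal Q/\mathcal L$ gives a group
$$\Gamma_F=\{Y_{v,f}: f+\mathcal L=F(v)\}.$$
The quotient $P_F=\Gamma_F/\langle\zeta\rangle$ has order $p^{2m}$.

The characters of $V$ span $\mathbb C^V$. So the elements of $\Gamma_F$ with a given $v$ span all diagonal multiples of translation by $v$. Hence $\Gamma_F$ spans $M_{p^m}(\mathbb C)$, and the $p^{2m}$ lines through its elements form a division grading with support $P_F$. For $p=2$ the matrices are real, and their real lines grade $M_{2^m}(\mathbb R)$.

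The conjugate-linear involution $(\kappa\psi)(x)=\overline{\psi(-x)}$ satisfies $\kappa Y_{v,f}\kappa=Y_{-v,-f(-\,\cdot)}$. Since $f(-\,\cdot)\equiv f$ modulo $\mathcal L$, it normalizes $\Gamma_F$. In a basis fixed by $\kappa$, entrywise conjugation therefore permutes the components.

It remains to count the groups. The form $B_f(v,x)=f(v+x)-f(v)-f(x)+f(0)$ is symmetric and bilinear, and it vanishes exactly when $f\in\mathcal L$. The group $P_F$ is a central extension of $V$ by $V^*$, with commutator map
$$\beta_F(v,w)=B_{F(w)}(v,\cdot)-B_{F(v)}(w,\cdot).$$
The map $F\mapsto\beta_F$ is linear. If $\beta_F=0$, then the trilinear form $B_{F(v)}(w,x)$, which determines $F$, is symmetric. So the maps $\beta_F$ form a space of dimension at least
$$m\binom m2-\binom{m+2}3=\frac{m^3}3-m^2-\frac m3 .$$
We can recover $\beta_F$ from the abstract group $P_F$ and $2m$ marked elements: the standard basis of $V^*$ and lifts of the standard basis of $V$. Each isomorphism type thus accounts for at most $p^{4m^2}$ maps $\beta_F$. ∎

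**Proof of existence in Theorem A(c) and of the lower bound in Theorem C.** We start from the following graded algebras $B$, all of which appear in [R]:

- real: $\mathbb R$, $\mathbb C$, $\mathbb H$, graded by the lines through their standard bases;
- quaternionic: these three, tensored with the trivially graded $\mathbb H$;
- complex: $\mathbb C$, trivially graded;
- semilinear: $\mathbb C\oplus\mathbb Cu$ with $uz=\bar zu$ and $u^2=\pm1$, which are $M_2(\mathbb R)$ and $\mathbb H$; and the first of these tensored with $\mathbb C=\mathbb R\oplus\mathbb Ri$.

Each has degree at most 4, and its support $T_B$ is a 2-group. In every case allowed by Theorem A(c), we have $A\cong B\otimes M_l(\mathbb R)$ with $B$ of the required kind. Write $l=2^jk$ with $k$ odd. For the real and quaternionic kinds, $k=1$.

For each prime $p\mid l$, choose a group $P_p$ from Lemma 2, with $p^m$ the $p$-part of $l$. Put $P_2=1$ if $j=0$. The product grading on $B_1=B\otimes M_{2^j}(\mathbb R)$ has the same kind as $B$, and its support is $T_1=T_B\times P_2$.

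Suppose $k>1$. Tensoring over $\mathbb C$ gives a grading of $M_k(\mathbb C)$ by $Q=\prod_{p\mid k}P_p$. Entrywise conjugation permutes its components through an automorphism of $Q$ of order at most 2. Identify $M_k(\mathbb C)$ with $(B_1)_e\otimes M_k(\mathbb R)\subseteq A$.

Conjugation by a nonzero $b_t\in(B_1)_t$ acts on this subalgebra by applying $\varepsilon_t$ to the entries. Hence the spaces $M_k(\mathbb C)_g\,b_t$ form a division grading of $A$ of the required kind, with support $Q\rtimes T_1$.

In all cases the Sylow subgroups of the support are $T_B\times P_2$ and the $P_p$ with $p$ odd. By the Krull–Schmidt theorem, the support determines every $P_p$ up to isomorphism. Since $j\ge m_2-2$, we obtain at least $\prod_p p^{m_p^3/3-O(m_p^2)}$ non-isomorphic supports. Equivalent division gradings have isomorphic supports, so the lower bound follows. ∎

## 4. A structure theorem for $p$-groups

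Sims's enumeration of $p$-groups [Si] uses a subgroup that has few generators and the same derived subgroup as the whole group. We show that, for a group of order $p^n$, $O(\sqrt n)$ generators suffice after passing to a subgroup of index $p^{O(\sqrt n)}$.

Let $V$ be a finite-dimensional $\mathbb F_p$-space and $\mathcal F$ a linear space of alternating forms on $V$. A form *vanishes on* $Y\le V$ if it is zero on $Y\times Y$. Let $\mathcal F_Y$ be the space of forms in $\mathcal F$ that vanish on $Y$. Part (a) of the next lemma is of a type going back to Flanders [F]; compare [HS].

**Lemma 3.** *(a) If all forms in $\mathcal F$ have rank at most $\rho$, then they vanish on a common subspace of codimension at most $2\rho$.*

*(b) An alternating form $f$ of rank at least $\rho$ vanishes on the span of $2k$ independent uniformly random vectors with probability at most $p^{\rho^2-k\rho}$.*

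*Proof.* (a) We use induction on $\rho$, and may assume that some $f\in\mathcal F$ has rank $\rho>0$. Its radical $V_1$ has codimension $\rho$.

Let $g\in\mathcal F$ have rank $s$ on $V_1$. Choose $S\le V_1$ of dimension $s$ on which $g$ is nondegenerate, and let $S'$ be its $g$-orthogonal complement in $V$. The decomposition $V=S\oplus S'$ is orthogonal for $f$, $g$ and $f+g$. Therefore
$$\rho=\operatorname{rk}f|_{S'}\le\operatorname{rk}(f+g)|_{S'}+\operatorname{rk}g|_{S'}\le2(\rho-s).$$
So all forms in $\mathcal F$ have rank at most $\rho/2$ on $V_1$. By induction they vanish on a subspace of codimension at most $\rho$ in $V_1$.

(b) Call the vectors $y_1,\dots,y_k,z_1,\dots,z_k$. Choose a linear surjection $\pi:V\to\mathbb F_p^\rho$ that kills the radical of $f$. The vectors $\pi(y_i)$ span a given subspace of dimension $a$ with probability at most $p^{-k(\rho-a)}$.

In that event the functionals $f(y_i,\cdot)$ span a space of dimension at least $a$. So they kill all the $z_j$ with probability at most $p^{-ka}$. Now sum over the at most $p^{\rho^2}$ subspaces of $\mathbb F_p^\rho$. ∎

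**Lemma 4.** *Let $t\ge1$ be an integer. Suppose that $\dim\mathcal F\le t^2$ and that $\dim\mathcal F_Y\le t\operatorname{codim}Y$ for all $Y\le V$. Then $\mathcal F_X=0$ for some $X\le V$ with $\dim X\le10t$.*

*Proof.* There are fewer than $p^{t^2}$ nonzero forms in $\mathcal F$. Apply Lemma 3(b) with $\rho=t$ and $k=2t$, and take a union bound. This gives $X_1$ of dimension at most $4t$ such that every form in $\mathcal F_{X_1}$ has rank less than $t$. By Lemma 3(a), these forms vanish on a common subspace $V_1$ of codimension at most $2t$.

If $f\in\mathcal F_{X_1}$ has rank $2j$, then $V_1$ lies in a maximal totally isotropic subspace $Y$ for $f$, and $Y$ has codimension $j$. At most $p^{2tj}$ subspaces of codimension $j$ contain $V_1$, and each satisfies $|\mathcal F_Y|\le p^{tj}$. So $\mathcal F_{X_1}$ contains at most $p^{3tj}$ forms of rank $2j$.

Let $X_2$ be the span of $6t$ random vectors. Since $2j<t$, Lemma 3(b) shows that each such form vanishes on $X_2$ with probability at most $p^{4j^2-6tj}\le p^{-4tj}$. The expected number of nonzero forms in $\mathcal F_{X_1}$ that vanish on $X_2$ is therefore at most
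$$\sum_{1\le j<t/2}p^{-tj}<1 .$$
For some $X_2$ there are none. Take $X=X_1+X_2$. ∎

**Proposition 5.** *Let $t\geq 1$ be an integer and $\Gamma$ a $p$-group of order at most $p^{t^2}$. There are subgroups $H\le U\le\Gamma$ such that $Z(\Gamma)\le U$, $|\Gamma:U|\le p^t$, $H'=U'$, and $H$ is generated by at most $10t$ elements.*

*Proof.* Choose $U\le\Gamma$ minimizing $|U'|\,|\Gamma:U|^t$. Comparison with $\Gamma$ gives $|\Gamma:U|\le p^t$. Comparison with $UZ(\Gamma)$ gives $Z(\Gamma)\le U$. Comparison with any $U_1\le U$ gives
$$|U':U_1'|\le|U:U_1|^t.\tag{2}$$

Put $V=U/\Phi(U)$ and $W=U'/(U')^p[U',U]$. Commutation induces an alternating bilinear map $V\times V\to W$ whose values span $W$. This identifies $W^*$ with a space $\mathcal F$ of alternating forms on $V$, of dimension at most $t^2$.

If $Y\le V$ has preimage $U_1\le U$, then $\mathcal F_Y$ is the annihilator of the image of $U_1'$ in $W$. So (2) gives $\dim\mathcal F_Y\le t\operatorname{codim}Y$.

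Take $X$ from Lemma 4, and let $H$ be generated by lifts of a basis of $X$. Then $H'$ maps onto $W$, which is the Frattini quotient of $U'/[U',U]$. Hence $H'[U',U]=U'$. In a nilpotent group this implies $H'=U'$ [BNV, Proposition 3.8]. ∎

## 5. Counting $p$-groups

We need two elementary facts.

**(E1)** Let $X\trianglelefteq Y$, with $Y/X$ cyclic of order $q$ and generated by $yX$. Up to an isomorphism fixing $X$ pointwise, $Y$ is determined by $q$, the automorphism of $X$ induced by $y$, and the element $y^q\in X$. In particular, a $p$-group of order at most $p^n$ has at most $p^{n^2+n}$ such extensions of index $p$.

**(E2)** At most $p^{an^2}$ groups of order $p^n$ can be generated by $a$ elements (compare [MN]).

To prove (E2), let $F$ be free of rank $a$. A normal subgroup of index $p^n$ is the last term of a chain $F=R_0>\dots>R_n$ of normal subgroups, with each $R_i/R_{i+1}$ central of order $p$ in $F/R_{i+1}$.

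Given normal generators $r_1,\dots,r_b$ of $R_i$, we may modify them so that only $r_1$ lies outside $R_{i+1}$. Then $R_{i+1}$ is normally generated by $r_1^p,r_2,\dots,r_b$ and the commutators of $r_1$ with the free generators. So $R_i$ has $a(i+1)$ normal generators.

The subgroup $R_{i+1}$ is the kernel of an $F$-invariant homomorphism $R_i\to\mathbb Z/p$. There are therefore at most $p^{a(i+1)}$ choices for it. Multiplying over $i<n$ proves (E2).

Call a group $P$ of order $p^N>1$ *admissible* if $P\cong\Gamma/C$, where $C$ is a central cyclic subgroup of order $p^N$ and
$$|Z(U):C|\le p\,|\Gamma:U|\qquad\text{whenever }C\le U\le\Gamma.\tag{3}$$

**Proposition 6.** *There are at most $p^{N^3/24+O(N^{5/2})}$ admissible groups of order $p^N$.*

*Proof.* We count the pairs $(\Gamma,C)$. Put $t=\lceil\sqrt{2N}\rceil$, take $H\le U$ from Proposition 5, and replace $H$ by $HC$. Then $H$ has at most $10t+1$ generators, and $CU'\le H\le U$.

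By (E2), there are $p^{O(tN^2)}$ possibilities for $(H,C)$. The group $\Gamma$ is reached from $U$ by at most $t$ extensions of index $p$. So by (E1), each pair $(U,C)$ leads to $p^{O(tN^2)}$ pairs $(\Gamma,C)$. It remains to count the ways of passing from $H$ to $U$.

*Step 1: a chain with shrinking centres.* Put $U_0=H$. Given $U_j$, put $Z_j=H\cap Z(U_j)$. If $U_j\ne U$, choose $x_j\in U\setminus U_j$ and put $U_{j+1}=\langle U_j,x_j\rangle$. Whenever $Z_j\not\le Z(U)$, we require that $x_j$ does not centralize $Z_j$. Such an element automatically lies outside $U_j$.

The chain ends at some $U_r=U$. Each $U_j$ contains $U'$, so it is normal in $U$. Put $q_j=|U_{j+1}:U_j|$ and $p^s=|Z_0:C|$. Since $p^r\le|U:H|$ and $p^s\le|H:C|$,
$$r+s\le N.\tag{4}$$
The groups $Z_j$ decrease strictly until they lie in $Z(U)$. By (3), $|Z(U):C|\le p^{t+1}$. Writing $x_+=\max(x,0)$, we get
$$\log_p|Z_j:C|\le(s-j)_++t+1.\tag{5}$$

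*Step 2: automorphisms.* Let $\mathcal A_j$ be the group of automorphisms of $U_j$ that fix $C$ pointwise, preserve $H$, and act trivially on $U_j/H$. Conjugation by $x_j$ lies in $\mathcal A_j$. Counting images of generators gives $|\mathcal A_0|\le p^{2N(10t+1)}$.

Restriction is a homomorphism $\mathcal A_{j+1}\to\mathcal A_j$. An element of its kernel is determined by the image $x_jz$ of $x_j$, where $z\in H$. The elements $x_j$ and $x_jz$ induce the same automorphism of $U_j$, so $z\in Z_j$.

Moreover $(x_jz)^{q_j}=x_j^{q_j}$. If both $z$ and $zc$ occur, with $c\in C$, it follows that $c^{q_j}=1$. Since $C$ is cyclic, there are at most $q_j$ such $c$. So the kernel has order at most $q_j|Z_j:C|$. Using (5) and $\prod q_j\le p^N$, we obtain
$$\log_p|\mathcal A_k|\le\sum_{j<k}(s-j)_++O(tN).\tag{6}$$

*Step 3: the count.* Fix $(H,C)$ and one of the $O(N^2)$ pairs $(r,s)$. We count the chains that occur, one term at a time. The group $\mathcal A_k$ depends only on $(C,U_0,\dots,U_k)$. By (E1), this partial chain has at most $Np^{2N}|\mathcal A_k|$ continuations $U_{k+1}$.

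By (6), the number of complete chains is at most $p^{\Sigma+O(tN^2)}$, where
$$\Sigma=\sum_{k=0}^{r-1}\sum_{j<k}(s-j)_+=\sum_{j\ge0}(r-1-j)_+(s-j)_+ .$$
Put $y_j=\frac{N-1}2-j$. If the $j$-th term is nonzero, then $y_j\ge1$ by (4). By (4) and the AM–GM inequality, that term is at most
$$y_j^2\le\int_{y_j-1/2}^{y_j+1/2}x^2\,dx .$$
These intervals do not overlap and lie in $[0,N/2]$. Hence $\Sigma\le\int_0^{N/2}x^2\,dx=N^3/24$. ∎

## 6. The upper bound in Theorem C

A quaternionic grading on $A$ is determined by a real grading, with the same support, on a simple algebra of degree $d/2$. So we may assume that $A=D(T,L,\varepsilon,\sigma)$. The orders $|T|$ and $|K|$ are determined by $A$ and the kind, and they divide $2d^2$.

**Lemma 7.** *Every nontrivial Sylow $p$-subgroup $P$ of $K$ is admissible.*

*Proof.* The class of $\sigma$ in $H^2(P,\mathbb C^\times)$ is killed by $|P|$. We may therefore rescale the basis $u_g$ of $\mathbb C^\sigma P$ so that the cocycle takes values in the group $C$ of $|P|$-th roots of unity. Let $\Gamma=\{cu_g:c\in C,\ g\in P\}$.

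Let $C\le U\le\Gamma$, and let $Q$ be the image of $U$ in $P$. Coset representatives of $C$ in $Z(U)$ are linearly independent central elements of $\mathbb C^\sigma Q$. So $|Z(U):C|$ is at most the number of simple $\mathbb C^\sigma Q$-modules.

Let $a_p$ be the $p$-part of the number $a$ in Lemma 1, so that $|P|\le2a_p^2$. By (1), each simple module has dimension at least $a_p/|P:Q|$. The squares of these dimensions add up to $|Q|$. Hence the number of simple modules is at most
$$\frac{|Q|\,|P:Q|^2}{a_p^2}\le2|P:Q|\le p\,|\Gamma:U| .\qquad∎$$

*Counting supports.* A Sylow $p$-subgroup of $K$ has order at most $p^{2m_p+1}$, and it has index at most 2 in a Sylow $p$-subgroup of $T$. For $p\mid d$, Lemma 7, Proposition 6 and (E1) leave at most
$$p^{m_p^3/3+O(m_p^{5/2})}$$
possibilities for the Sylow $p$-subgroup of $T$. Any other Sylow subgroup of $T$ has order at most 2.

Pyber [P] proved that the number of groups of order $n$ with prescribed isomorphism types of Sylow subgroups is at most $n^{O(\mu(n))}$. Here $\mu(n)$ is the largest exponent in the prime factorization of $n$. So the number of possible groups $T$ is at most
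$$d^{O(\mu)}\prod_{p\mid d}p^{m_p^3/3+O(m_p^{5/2})}.\tag{7}$$

*Counting gradings with a given support.* There are at most $|T|$ choices of $\varepsilon$. A group $P$ of order $p^n$ satisfies $|H^2(P,\mathbb C^\times)|\le p^{n(n-1)/2}$ by Green [G]. Restriction to Sylow subgroups is injective on primary components, so $|H^2(K,\mathbb C^\times)|\le d^{O(\mu)}$.

The kernel of $H^2(T,L_1)\to H^2(K,\mathbb C^\times)$ has order at most $2|T|$:

- For complex gradings it is trivial.
- For real gradings it is a quotient of $\operatorname{Hom}(T,\mathbb C^\times)$, by the exact sequence $1\to\{\pm1\}\to\mathbb C^\times\to\mathbb C^\times\to1$.
- For semilinear gradings, the Hochschild–Serre spectral sequence bounds its order by $|H^2(T/K,L_1)|\cdot|H^1(T/K,\operatorname{Hom}(K,L_1))|\le2|K|$.

By (P), each $T$ therefore supports at most $d^{O(\mu)}$ gradings. Finally, $\sum m_p^{5/2}\log p\le\mu^{3/2}\log d$. Together with (7), this proves Theorem C. ∎

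The first assertion of the Corollary follows by summing over the kinds. The second follows by counting the supports of complex gradings on $M_{p^m}(\mathbb C)$.

## 7. Proof of Theorem B

*Reduction to triples.* By Theorem A(c), every division grading on $A$ is semilinear. So $|K|=k^2$ and $T=K\rtimes\langle\tau\rangle$, where all involutions of $T$ are conjugate to $\tau$. Since $|K|$ is odd, restriction gives
$$H^2(T,L_1)\cong\{\pm1\}\times\{\alpha\in H^2(K,\mathbb C^\times):\tau^*\alpha=\alpha^{-1}\}.$$
The first coordinate is $u_\tau^2$.

All elements of $E$ whose degree is conjugate to $\tau$ have square $u_\tau^2$. By Lemma 1 and Theorem A(b), the algebra is $A$ exactly when $\alpha$ is nondegenerate and $u_\tau^2$ has the right sign: $+1$ for $M_{2k}(\mathbb R)$ and $-1$ for $M_k(\mathbb H)$.

Replacing $\sigma$ by $\bar\sigma$ replaces $\alpha$ by $\tau^*\alpha$. So by (P), the equivalence classes correspond to the isomorphism classes of triples $(K,\tau,\alpha)$ such that $|K|=k^2$, $\alpha$ is nondegenerate, and $\tau$ is an involutory automorphism of $K$ that inverts $\alpha$.

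*From triples to data.* By [GS, Theorem A], a group $K$ of central type of order $k^2$, with $k$ squarefree, has the form $K'\rtimes J$ with $K'\cong V_{k_1}$, $J\cong V_{k_2}$ and $k=k_1k_2$. The complements $J$ are conjugate, so their number is odd. We may therefore take $J$ to be $\tau$-invariant.

Let $W_p$ be the Sylow $p$-subgroup of $K'$ if $p\mid k_1$, and of $J$ if $p\mid k_2$. By coprimality,
$$H^2(K,\mathbb C^\times)\cong H^2(K',\mathbb C^\times)^J\times H^2(J,\mathbb C^\times).$$
Thus $\alpha$ amounts to a family of $J$-invariant alternating forms $\omega_p$ on the $W_p$, defined by $u_xu_y=e^{2\pi i\omega_p(x,y)/p}u_yu_x$.

The class $\alpha$ is nondegenerate exactly when every $\omega_p$ is nonzero. Indeed, if $\omega_p=0$, induction from $W_p$ gives a $\mathbb C^\alpha K$-module of dimension prime to $p$, which $M_k(\mathbb C)$ does not have. If all $\omega_p$ are nonzero, restriction to the $W_p$ shows that every module has dimension divisible by $k$, so $\mathbb C^\alpha K$ is simple.

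Since $\tau$ negates $\omega_p$, its eigenvalues on $W_p$ are $1$ and $-1$. So $(W_p,\omega_p,\tau)\cong(V_p,\det,\tau_p)$, by an isomorphism that is unique up to $S_p$. The action of $J$ on $K'$ now gives maps $\varphi_p$. They are nontrivial because $K'=[K',J]$, so they form a $k$-datum.

The action and the forms can be read on $K'$ and $K/K'$. They do not depend on $J$, because inner automorphisms fix $\alpha$. So the orbit of the datum is a complete invariant of the triple.

Conversely, every datum defines a triple with $K=V_{k_1}\rtimes V_{k_2}$. Here $K'=V_{k_1}$, because a nontrivial element of $SL_2(\mathbb F_p)$ of order prime to $p$ has no eigenvalue 1. So the triple gives back the datum, and the bijection is proved.

*One or two primes.* There is always exactly one datum with $k_1=1$. For $k$ prime there are no others.

For $k=pq$, any other datum has $k_1=p$ and $q\mid p^2-1$. The Sylow $q$-subgroups of $SL_2(\mathbb F_p)$ are cyclic. So the image of $\varphi_p$ has order $q$, and $\tau_p$ centralizes or inverts it. Accordingly, $\varphi_p$ kills the $(-1)$-eigenline or the $(+1)$-eigenline of $\tau_q$. The group $S_q$ is transitive on the $q-1$ data with a given image. It remains to count the images up to conjugation by $S_p$.

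A centralized image is diagonal. There is one if $q\mid p-1$, and none otherwise.

An inverted image lies in exactly one of the groups
$$\left\{\begin{pmatrix}x&y\\cy&x\end{pmatrix}:x^2-cy^2=1\right\},\qquad c\in\mathbb F_p^\times .$$
Each of these is inverted by $\tau_p$. It is cyclic of order $p-1$ if $c$ is a square, and of order $p+1$ otherwise. So the inverted images correspond to the elements $c$ of one coset of the squares. Conjugation by $S_p$ multiplies $c$ by arbitrary fourth powers, which leaves $\delta$ orbits. ∎
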